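# The conditional Lindley paradox without orthogonality: sharp bounds and exact limits for block *g* priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block hyper-*g* priors and their Dirichlet process mixtures are known to avoid the conditional Lindley paradox under orthogonality assumptions. We prove that they avoid it for every full-rank design, uniformly over all data sets. We determine, up to constants, the smallest and largest Bayes factor compatible with a given partial *F* statistic, and we compute the limiting Bayes factor and shrinkage. We also give a necessary and sufficient condition for the paradox under arbitrary mixing laws, and prove model selection consistency uniformly over arbitrarily large effects.

## 1. Setting and previous results

The response $y\in\mathbb R^n$ and the columns of $X=(X_1,X_2)$ are centered. Put $m=n-1$. We assume that $X$ has full column rank $p=p_1+p_2<m$, with $p_1\ge0$ and $p_2\ge1$. The columns of $X_1$ and $X_2$ are indexed by $J_1=\{1,\dots,p_1\}$ and $J_2$.

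We compare the normal linear models $M_1$, with design $X_1$, and $M_2$, with design $X$. Both contain an intercept. Their marginal likelihoods are $L_1$ and $L_2$, and $BF=L_2/L_1$.

Let $S_1\ge S_2>0$ be the residual sums of squares. Put
$$r=S_1/S_2=1+p_2F/(m-p),$$
where $F$ is the partial $F$ statistic. The least squares estimates are $b$ under $M_1$ (padded with zeros when needed) and $\hat\beta=(\hat\beta_1,\hat\beta_2)$ under $M_2$. With $\tilde A=X_2^T(I-P_{X_1})X_2$,
$$|X(\hat\beta-b)|^2=\hat\beta_2^T\tilde A\hat\beta_2=S_1-S_2.\tag{1}$$

**Priors.** In each model the intercept and $\sigma^2$ have prior density $\sigma^{-2}$, and
$$\beta\mid\sigma,G,\Sigma\sim N(0,\sigma^2V),\qquad V=G^{1/2}\Sigma G^{1/2},\qquad G=\operatorname{diag}(g_j).$$
A *block prior* uses a partition $\rho$ of the model's variables and sets $g_j=g_B$ for $j\in B\in\rho$. The $g_B$ are independent with law $H$ on $(0,\infty)$. There are two types.

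- **Type I** [1]: $\Sigma$ is block diagonal with blocks $(X_B^TX_B)^{-1}$.
- **Type C** [4]: $\Sigma$ is the inverse Gram matrix of the model.

There are also two ways to choose the partition.

- **Fixed blocks.** $M_1$ uses a partition $\rho_1$ of $J_1$, and $M_2$ uses $\rho_1\cup\rho_2$, where $\rho_2$ partitions $J_2$. Put $k=|\rho_1|+|\rho_2|$.
- **Random blocks.** Under $M_i$, every partition has prior probability $w_i(\rho)>0$. This includes the Dirichlet process mixtures of [4].

Some results use the tail condition
$$H((x,\infty))\sim c_Hx^{-\nu/2}\quad(x\to\infty),\qquad c_H,\nu>0.\tag{T}$$
It holds for the hyper-$g$ and hyper-$g/n$ priors [5] with $\nu=a-2$, for the Zellner–Siow prior with $\nu=1$, and for all scaled beta-prime laws.

**The paradox.** The conditional information asymptotic of [1] is
$$y_N=y_0+X_1\beta_1(N),\qquad|\beta_1(N)|\to\infty.\tag{2}$$
Along (2), the quantities $S_1,S_2,\hat\beta_2$ are constant. The *conditional Lindley paradox* (CLP) occurs if $BF(y_N)\to0$.

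**Best previous results.** Som, Hans and MacEachern [1, 2] showed that standard mixtures with a single $g$ suffer the CLP. For fixed, mutually **orthogonal** blocks with hyper-$g$ mixing, [1] proves three results.

- The limit inferior of $BF(y_N)$ is at least $(a-2)/(a+p_2-2)$ when $k=2$ (Theorem 4.2).
- The shrinkage factors of the bounded blocks stay below one (Theorem 4.1).
- The condition $n-1>p+k(a-2)$ suffices for information consistency against the null model (Theorem 5.1).

According to [1], the thesis [3] relaxes orthogonality by modifying both the prior and the asymptotic.

Porwal and Rodriguez [4, Theorem 4.4] removed the need to know the blocks. They assume an **orthogonal** design and a common growth rate for the coordinates of $\beta_1(N)$. They leave the non-orthogonal case open and report supporting simulations.

For a single $g$ and a flat prior on the nuisance coefficients, information consistency is characterized in [6].

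## 2. New results

The symbols $\lesssim,\gtrsim,\asymp$ denote inequalities up to positive constants. Except in Section 7, constants may depend on $n$, $X$ and the prior, but not on $y$ or $G$. Along (2), they may depend on the sequence but not on $N$. No result assumes orthogonality.

For $r\ge1$ define
$$\psi_e(r)=\begin{cases}r^{e/2},&e>0,\\ 1+\log r,&e=0,\\ 1,&e<0.\end{cases}$$

**Theorem 1 (main theorem).** Consider a block prior of either type, with fixed or random blocks.

**(a)** For every $H$ there are $c,c'>0$ such that, for all $y$ and all $j\in J_2$,
$$BF(y)\ge c,\qquad E\Big[\frac{g_j}{1+g_j}\,\Big|\,y,M_2\Big]\le1-c'r^{-m}.$$
For fixed blocks of type I one can take $c=\prod_{B\in\rho_2}E_H(1+g)^{-|B|/2}$. This is the best constant valid for all designs.

**(b)** Under (T), uniformly in $r\ge1$,
$$\inf_{y:\,S_1/S_2=r}BF(y)\asymp\psi_{m-D}(r),\qquad \sup_{y:\,S_1/S_2=r}BF(y)\asymp\psi_{m-d}(r),$$
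where
$$\begin{aligned}
D&=p+k\nu,& d&=\nu+\min_{B\in\rho_2}|B|&&\text{for fixed blocks},\\
D&=p+(p_1+1)\nu,& d&=\nu+1&&\text{for random blocks}.
\end{aligned}$$

Part (a) settles the case left open in [4]. For one added hyper-$g$ block, its constant is $(a-2)/(a+p_2-2)$. So the limiting bound of [1] holds for every design and every data set.

Part (b) shows that the Bayes factor responds to the evidence for $X_2$ however large $\beta_1$ is. In particular,
$$\text{“}BF\to\infty\text{ exactly when }F\to\infty\text{” holds if and only if }n-1\ge D.$$
For $p_1=0$, this replaces the sufficient condition of [1] by the necessary and sufficient condition $n-1\ge p+k(a-2)$.

**Theorem 2 (criterion for the CLP).** Let $(G,\Sigma)$ have any law in each model, with $\Sigma$ taking finitely many positive definite values. For $x\in\mathbb R^{p_1}$, define the prior expectations
$$\Phi_i(x)=E_{M_i}\Big[\det(I+G)^{-1/2}\Big(1+\sum_{j\in J_1}\frac{x_j^2}{1+g_j}\Big)^{-m/2}\Big],$$
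and put $R=\Phi_2/\Phi_1$. Then, for all $y$,
$$R(b/\sqrt{S_1})\lesssim BF(y)\lesssim r^{m/2}R(b/\sqrt{S_1}).$$
Along (2), $BF(y_N)\asymp R(\beta_1(N))$. Hence the CLP occurs if and only if $R(\beta_1(N))\to0$. This condition involves neither $X$ nor $\Sigma$.

Separate local scales do not by themselves prevent the paradox, as the horseshoe prior [7] shows.

**Corollary.** In both models let $g_j=\tau^2\lambda_j^2$, with $\tau$ and the $\lambda_j$ independent standard half-Cauchy. Let $\beta_1(N)=Nu$, where $u$ has $h\ge1$ nonzero coordinates, and let $m>2h$. If $h>p_1/2$, then $BF(y_N)\to0$. Otherwise $BF(y_N)\asymp1$.

**Theorem 3 (exact limits).** Assume (T) and (2), with $p_1\ge1$. In (a) and (b), suppose that the blocks are fixed, that $t_B=|X_B\beta_B(N)|\to\infty$ for every $B\in\rho_1$ (at arbitrary rates), and that $m>D_1:=p_1+|\rho_1|\nu$.

**(a)** For type I, let $V_2$ be the $J_2$ block of $V$, and put
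$$\kappa=\det(I+\tilde AV_2)^{-1/2}\left(\frac{S_1}{S_2+\hat\beta_2^T(\tilde A^{-1}+V_2)^{-1}\hat\beta_2}\right)^{(m-D_1)/2}.$$
Then $BF(y_N)$ converges to the prior mean of $\kappa$.

Under $M_2$, each $g_B$ with $B\in\rho_1$ tends to infinity in posterior probability. The posterior of $(g_B)_{B\in\rho_2}$ converges in total variation to the law $P_*$ whose density with respect to the prior is proportional to $\kappa$. If $m>D_1+1$, then
$$E(\beta_2\mid y_N,M_2)\to E_*\big[V_2(\tilde A^{-1}+V_2)^{-1}\big]\hat\beta_2.$$

**(b)** For type C, the same convergence statements hold, with the limits given in Section 5, provided each direction $\beta_B(N)/t_B$ converges. This proviso cannot be dropped.

**(c)** For random blocks of either type, suppose that $m>p_1+\nu$ and that $\beta_1(N)/|\beta_1(N)|$ converges to a vector with no zero coordinate. Then, in both models, the posterior probability that $J_1$ is a block tends to one. Moreover,
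$$BF(y_N)\to\sum_{\rho_2}\frac{w_2(\{J_1\}\cup\rho_2)}{w_1(\{J_1\})}\,\mathcal B(\rho_2),$$
where $\mathcal B(\rho_2)$ is the fixed-block limit for $\rho_1=\{J_1\}$.

For example, in the orthogonal two-block setting of [1], with $n>a+p_1-1$, part (a) gives
$$BF(y_N)\to\frac{a-2}{a+p_2-2}\;{}_2F_1\Big(\frac{n+1-a-p_1}{2},1;\frac{a+p_2}{2};1-\frac1r\Big).$$

**Theorem 4 (uniform consistency).** Fix $p$ and let $n\to\infty$. Scale the columns to unit length and assume $X^TX\succeq\lambda_0I$ for a fixed $\lambda_0>0$. Give all $2^p$ models fixed positive prior probabilities. In each model use random blocks of either type, with fixed partition probabilities and hyper-$g/n$ mixing. Let $K^2>2p/\lambda_0$, $K>0$.

Then the posterior probability of the true model tends to one in probability, uniformly over all parameters whose nonzero coefficients satisfy $|\beta_j|\ge K\sigma\sqrt{\log n}$.

Pointwise consistency is Theorem 4.5 of [4]. Theorem 4 places no upper bound on the coefficients. For $p\ge2$ its analogue for a single hyper-$g/n$ scale is false, because the CLP occurs at every large fixed $n$.

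The proofs use two classical ideas. Normal scale mixtures inherit the tails of their mixing laws [8]. Heavy tails also allow limiting posteriors to be computed under extreme observations [9, 10].

## 3. Removing the design

In statements about a single model, $X,S,\hat\beta$ refer to that model. Put
$$A=X^TX,\qquad W=A^{-1}+V,\qquad\Omega=I+XVX^T.$$
Integrate out the intercept, $\beta$ and $\sigma^2$. Up to a factor common to all models, the likelihood of $(G,\Sigma)$ is
$$\ell=(\det\Omega)^{-1/2}(y^T\Omega^{-1}y)^{-m/2}=\det(AW)^{-1/2}\big(S+\hat\beta^TW^{-1}\hat\beta\big)^{-m/2}.\tag{3}$$
The second form follows from the Woodbury and determinant identities.

If the eigenvalues of $A^{-1}$ and $\Sigma$ lie in $[c,C]$, then
$$c(I+G)\preceq W\preceq C(I+G)\quad\text{for every }G.\tag{4}$$
Write $\|x\|_G^2=\sum_jx_j^2/(1+g_j)$, which is at most $|x|^2$. By (3) and (4),
$$\ell\asymp\det(I+G)^{-1/2}\big(S+\|\hat\beta\|_G^2\big)^{-m/2}.\tag{5}$$

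**Proof of Theorem 2.** By (1), $|\hat\beta-b|^2\lesssim S_1$. The triangle inequality gives
$$r^{-1}\big(S_1+\|b\|_G^2\big)\lesssim S_2+\|\hat\beta\|_G^2\lesssim S_1+\|b\|_G^2.\tag{6}$$
Put $x=b/\sqrt{S_1}$. Taking prior expectations in (5) yields
$$L_1\asymp S_1^{-m/2}\Phi_1(x),\qquad S_1^{-m/2}\Phi_2(x)\lesssim L_2\lesssim r^{m/2}S_1^{-m/2}\Phi_2(x).$$
This proves the first assertion.

Along (2), the quantities $r$, $S_1$ and $b-\beta_1(N)$ are constant. So $1+\|x\|_G^2\asymp1+\|\beta_1(N)\|_G^2$ uniformly in $G$, which proves the second. ∎

Call a partition *admissible* if it has positive prior probability. For an admissible partition $\rho$ of $M_2$, let $\rho^-$ be its restriction to $J_1$. For an admissible partition $\rho$ of $M_1$, put $\rho^+=\rho\cup\rho_2$ for fixed blocks and $\rho^+=\rho\cup\{J_2\}$ for random blocks. Both operations preserve admissibility. There are finitely many partitions, so their prior weights can be ignored in estimates up to constants.

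**Proof of Theorem 1(a).** Let $\Phi_\rho$ be the expectation in Theorem 2 conditional on $\rho$. By independence,
$$\Phi_{\rho^+}(x)=\Phi_\rho(x)\prod_{B\in\rho^+\setminus\rho}E_H(1+g)^{-|B|/2}.$$
Summing over $\rho$ gives $\Phi_2\gtrsim\Phi_1$. Hence $BF\gtrsim1$ by Theorem 2.

Next put $Z=\prod_{j\in J_2}(1+g_j)^{1/2}$. Multiplying (5) by $Z$ cancels the $J_2$ part of the determinant. By (6),
$$L_2\,E(Z\mid y,M_2)\lesssim r^{m/2}S_1^{-m/2}\sum_\rho\Phi_{\rho^-}(b/\sqrt{S_1})\lesssim r^{m/2}L_1\lesssim r^{m/2}L_2.$$
Jensen's inequality now gives $E[(1+g_j)^{-1}\mid y,M_2]\ge E(Z\mid y,M_2)^{-2}\gtrsim r^{-m}$.

For fixed blocks of type I, use the same $(g_B)_{B\in\rho_1}$ in both models. Then $\Omega_2=\Omega_1+\sum_{B\in\rho_2}g_BP_{X_B}$, so $y^T\Omega_2^{-1}y\le y^T\Omega_1^{-1}y$. If $\Omega\succeq I$ and $U$ has $i$ orthonormal columns, then
$$\det(\Omega+gUU^T)=\det\Omega\,\det(I+gU^T\Omega^{-1}U)\le(1+g)^i\det\Omega.$$
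Adding the blocks one at a time gives $\ell_2\ge\ell_1\prod_{B\in\rho_2}(1+g_B)^{-|B|/2}$. Taking expectations gives the stated constant. Equality holds when the blocks are orthogonal and $X_2^Ty=0$. ∎

## 4. The sharp bounds

Assume (T). Write $g=Q(U)$, where $U$ is uniform on $(0,1)$ and $Q$ is the nonincreasing quantile function of $H$. Then
$$Q(u)\sim(c_H/u)^{2/\nu}\quad(u\downarrow0),\qquad1+Q(u)\asymp u^{-2/\nu}\quad(0<u<1).\tag{7}$$
For a partition $\rho$, put
$$d_B=|B|+\nu,\qquad D_\rho=\sum_{B\in\rho}d_B,\qquad f_\rho(x)=\prod_{B\in\rho}(1+|x_B|)^{-d_B}.$$
Three properties follow directly from the definition.

- **(F1)** For $\lambda\ge1$, $\ \lambda^{-D_\rho}f_\rho(x)\le f_\rho(\lambda x)\le f_\rho(x)$.
- **(F2)** $f_\rho(x+v)\asymp f_\rho(x)$, uniformly in $x$ and in bounded $v$.
- **(F3)** If $x$ is supported on $J_1$, then $f_\rho(x)\le f_{\rho^-}(x)$ for partitions $\rho$ of $M_2$, and $f_{\rho^+}(x)=f_\rho(x)$ for partitions $\rho$ of $M_1$.

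**Lemma 5.** The marginal likelihood conditional on $\rho$ satisfies
$$L_\rho\asymp\int_{\sqrt S}^\infty\sigma^{-m-1}f_\rho(\hat\beta/\sigma)\,d\sigma.$$
If $m>D_\rho$, then $L_\rho\asymp S^{-m/2}f_\rho(\hat\beta/\sqrt S)$.

*Proof.* For $x\ge0$ define
$$q_i(x)=E_H\big[(1+g)^{-i/2}e^{-x^2/(2+2g)}\big].\tag{8}$$
By (7), $q_i(x)$ is bounded above and below by constant multiples of integrals of the form $\int_0^1u^{i/\nu}\exp(-cx^2u^{2/\nu})\,du$. Substituting $u=x^{-\nu}w$ for $x\ge1$ shows that $q_i(x)\asymp(1+x)^{-i-\nu}$.

Apply the identity
$$s^{-m/2}=c_m\int_0^\infty\sigma^{-m-1}e^{-s/(2\sigma^2)}\,d\sigma\tag{9}$$
to (5), and use the independence of the $g_B$. This gives
$$L_\rho\asymp\int_0^\infty\sigma^{-m-1}e^{-S/(2\sigma^2)}f_\rho(\hat\beta/\sigma)\,d\sigma.$$
For $\sigma\ge\sqrt S$ the exponential is $\asymp1$. By (F1), the integral below $\sqrt S$ is $\lesssim S^{-m/2}f_\rho(\hat\beta/\sqrt S)$, and the integral above $\sqrt S$ is $\gtrsim$ the same quantity. This proves the first claim.

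The second follows from $f_\rho(\hat\beta/\sigma)\le(\sigma/\sqrt S)^{D_\rho}f_\rho(\hat\beta/\sqrt S)$ for $\sigma\ge\sqrt S$. ∎

**Proof of Theorem 1(b).** Rescaling $y$ does not change $BF$, so take $S_1=1$ and $S_2=1/r$. Then $|\hat\beta-b|\lesssim1$ by (1). Sums below run over the admissible partitions of $M_2$.

By (F2), (F3) and Lemma 5,
$$\sum_\rho\int_1^\infty\sigma^{-m-1}f_\rho(\hat\beta/\sigma)\,d\sigma\asymp L_1.$$
Applying Lemma 5 to $M_2$, and using (F1), we obtain
$$BF\asymp1+\frac1{L_1}\sum_\rho\int_{r^{-1/2}}^1\sigma^{-m-1}f_\rho(\hat\beta/\sigma)\,d\sigma,\qquad L_1\gtrsim\max_\rho f_\rho(\hat\beta).\tag{10}$$
In particular $BF\asymp1$ for $r\le2$. Assume from now on that $r\ge2$, so that $|\hat\beta_2|\asymp1$ by (1). Below, $\sigma\le1$, and we use
$$\psi_e(r)\asymp1+\int_{r^{-1/2}}^1\sigma^{-e-1}\,d\sigma.$$

*Upper bound.* Every admissible $\rho$ has a block $B$ that meets $J_2$ and satisfies $|\hat\beta_B|\gtrsim1$. For this block, $d_B\ge d$ and $1+|\hat\beta_B|/\sigma\gtrsim(1+|\hat\beta_B|)/\sigma$. Thus
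$$f_\rho(\hat\beta/\sigma)\lesssim\sigma^df_\rho(\hat\beta)\lesssim\sigma^dL_1,$$
and (10) gives $BF\lesssim\psi_{m-d}(r)$.

*Lower bound.* If $m<D$, the bound is immediate from (10). Let $m\ge D$. Every admissible partition $\rho$ of $M_1$ has $D_\rho<D_{\rho^+}\le D$. By Lemma 5, one of these partitions satisfies $f_\rho(b)\gtrsim L_1$. For it, (F1)–(F3) give
$$f_{\rho^+}(\hat\beta/\sigma)\ge\sigma^Df_{\rho^+}(\hat\beta)\asymp\sigma^Df_\rho(b)\gtrsim\sigma^DL_1.$$
Hence $BF\gtrsim\psi_{m-D}(r)$.

It remains to attain both bounds. Since $p<m$, we may prescribe $S_2=1/r$ together with any $\hat\beta$ satisfying $\hat\beta_2^T\tilde A\hat\beta_2=1-1/r$. If $\hat\beta$ is bounded, then $L_1\asymp1$.

*Attaining the upper bound.* Take an admissible $\rho$ with a block $B\subset J_2$ such that $d_B=d$, and let $\hat\beta$ be supported on $B$. Then $f_\rho(\hat\beta/\sigma)\asymp\sigma^d$, so $BF\gtrsim\psi_{m-d}(r)$.

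*Attaining the lower bound, fixed blocks.* Take $|\hat\beta_j|\asymp1$ for all $j$. Then $f_\rho(\hat\beta/\sigma)\asymp\sigma^D$, so $BF\asymp\psi_{m-D}(r)$.

*Attaining the lower bound, random blocks.* Take $|\hat\beta_j|\asymp1$ for $j\in J_2$. On $J_1$ define recursively
$$\hat\beta_j=t_j=r^{m/2}\prod_{i<j}t_i^{1+\nu}.$$
Put $\Pi=\prod_{j\in J_1}t_j^{-1-\nu}$. The partition into singletons and (10) give $L_1\gtrsim\Pi$.

Suppose first that every element of $J_1$ is a singleton of $\rho$. The remaining blocks have total exponent at least $p_2+\nu$, so
$$f_\rho(\hat\beta/\sigma)\lesssim\Pi\,\sigma^{p_1(1+\nu)+p_2+\nu}=\Pi\,\sigma^D.$$
Otherwise, let $j$ be the largest element of $J_1$ that is not a singleton of $\rho$. Then
$$f_\rho(\hat\beta/\sigma)\le t_j^{-2-\nu}\prod_{j<i\le p_1}t_i^{-1-\nu}=\Pi\,r^{-m/2},$$
so this partition contributes $O(1)$ to (10). Therefore $BF\lesssim\psi_{m-D}(r)$. ∎

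## 5. Exact limits: proof of Theorem 3

**Fixed blocks of either type.** Suppose first that $\beta_B(N)/t_B\to u_B$ for each $B\in\rho_1$. Then $|X_Bu_B|=1$.

In the prior expectation defining $L_2$, write $g_B=Q(U_B)$ for $B\in\rho_1$, and substitute
$$U_B=c_Ht_B^{-\nu}v_B^{-\nu/2},\qquad|dU_B|=\tfrac12c_H\nu\,t_B^{-\nu}v_B^{-1-\nu/2}\,dv_B.$$
Set the integrand to zero where some $U_B\ge1$. By (7), $g_B/t_B^2\to v_B$ for each fixed $v_B>0$. Also $1+g_B\asymp t_B^2v_B$ uniformly where $U_B<1$.

Let $T$ be diagonal, with entries $t_B$ on each $B\in\rho_1$ and $1$ on $J_2$. Let $\Gamma$ be $G$ with $g_B$ replaced by $v_B$ for $B\in\rho_1$. Since $(A^{-1})_{22}=\tilde A^{-1}$, we have pointwise
$$T^{-1}WT^{-1}\to W_*:=\Gamma^{1/2}\Sigma\Gamma^{1/2}+\begin{pmatrix}0&0\\0&\tilde A^{-1}\end{pmatrix},\qquad T^{-1}\hat\beta\to z:=(u,\hat\beta_2).$$
Hence, by (3),
$$\ell\prod_{B\in\rho_1}t_B^{|B|}\to\ell_*:=\det(AW_*)^{-1/2}\big(S_2+z^TW_*^{-1}z\big)^{-m/2}.\tag{11}$$

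For large $N$ we have $|\hat\beta_B|\asymp t_B$. So (5) bounds the left side of (11) by
$$C\prod_{B\in\rho_1}v_B^{-|B|/2}\Big(1+\sum_{B\in\rho_1}v_B^{-1}\Big)^{-m/2}.$$
This bound is integrable against the measure
$$d\mu=\prod_{B\in\rho_1}v_B^{-1-\nu/2}dv_B\prod_{B\in\rho_2}H(dg_B).$$
Indeed, for $m>D_1$, Dirichlet's integral gives
$$\int\Big(s+\sum_Bv_B^{-1}\Big)^{-m/2}\prod_Bv_B^{-1-d_B/2}\,dv_B=C_0\,s^{-(m-D_1)/2},\qquad0<C_0<\infty,\tag{12}$$
where $B$ ranges over $\rho_1$. By dominated convergence, (11) holds in $L^1(\mu)$.

Put $Z_2=\int\ell_*\,d\mu$, and define $Z_1$ in the same way for $M_1$. We have shown that
$$L_i\prod_{B\in\rho_1}t_B^{d_B}\to(c_H\nu/2)^{|\rho_1|}Z_i\in(0,\infty),\qquad BF\to Z_2/Z_1.\tag{13}$$
The $L^1$ convergence also shows that the posterior of $(v,(g_B)_{B\in\rho_2})$ converges in total variation to $\ell_*\,d\mu/Z_2$. Since $1+g_B\asymp t_B^2v_B$, each $g_B$ with $B\in\rho_1$ tends to infinity in posterior probability.

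For the posterior mean, use $E(\beta\mid G,y)=\hat\beta-A^{-1}W^{-1}\hat\beta$. Pointwise,
$$W^{-1}\hat\beta=T^{-1}(T^{-1}WT^{-1})^{-1}T^{-1}\hat\beta\to\big(0,(W_*^{-1}z)_2\big).$$
By (4), $|W^{-1}\hat\beta|\lesssim(\hat\beta^TW^{-1}\hat\beta)^{1/2}$. The same domination therefore applies with $m-1$ in place of $m$. For $m>D_1+1$ we obtain
$$E(\beta_2\mid y_N,M_2)\to\hat\beta_2-\tilde A^{-1}Z_2^{-1}\int(W_*^{-1}z)_2\,\ell_*\,d\mu.\tag{14}$$

**Part (a).** Here $W_*$ is block diagonal, with blocks $v_B(X_B^TX_B)^{-1}$ and $\tilde A^{-1}+V_2$. Thus
$$z^TW_*^{-1}z=\sum_{B\in\rho_1}v_B^{-1}+\hat\beta_2^T(\tilde A^{-1}+V_2)^{-1}\hat\beta_2.$$
Integrate out $v$ by (12) in both models, and use $\det A=\det(X_1^TX_1)\det\tilde A$. The $v$-integral of $\ell_*$ equals $Z_1\kappa$. Together with (13) and (14), this gives all the stated formulas.

These formulas do not involve $u$. Every subsequence has a further subsequence along which the directions converge, so the limits hold along the whole sequence.

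**Part (b).** Convergence was proved above. To see that the direction matters, take $p_1=p_2=1$, unit columns with inner product $\varrho\ne0$, and $\hat\beta_2\ne0$. Then $(W_*^{-1})_{12}$ has the sign of $\varrho$ for all $(v,g_2)$.

Changing $u$ from $1$ to $-1$ therefore changes $\ell_*$ strictly, in the same direction everywhere. It leaves $Z_1$ unchanged. So $BF$ has no limit along $\beta_1(N)=(-1)^NN$.

**Part (c).** Put $t=|X_1\beta_1(N)|$. In both models, every least squares coordinate in $J_1$ has size $\asymp t$.

If $J_1\notin\rho$, then $e:=\sum_{B\cap J_1\ne\emptyset}d_B>p_1+\nu$. Choose $e'$ with $p_1+\nu<e'<\min(e,m)$. By Lemma 5,
$$L_\rho\lesssim\int_{\sqrt S}^\infty\sigma^{-m-1}(\sigma/t)^{e'}\,d\sigma=o(t^{-p_1-\nu}).$$
If $J_1\in\rho$, then $t^{p_1+\nu}L_\rho$ has a positive limit by (13). Summing over partitions proves (c). ∎

**Remark.** Theorem 4.3(2) of [4] states that every refinement of $\{J_1,J_2\}$ has a positive limiting likelihood ratio against $\{J_1,J_2\}$. The proof of (c) shows that this statement must be restricted to refinements that do not split $J_1$, even for orthogonal designs. None of our proofs uses it.

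## 6. The horseshoe: proof of the Corollary

Let $q^\tau(x)$ be (8) with $i=1$ and $g=\tau^2\lambda^2$, for fixed $\tau$. The variable $v=\tau\lambda$ has density $2\tau/\{\pi(\tau^2+v^2)\}$. We need three bounds.

1. Splitting the integral at $v=1$ gives
$$q^\tau(x)\le e^{-x^2/4}+\tau\int_0^\infty v^{-3}e^{-x^2/(4v^2)}\,dv\lesssim(1+\tau)x^{-2}.$$
2. Restricting to $v\in[x,2x]$ gives $q^\tau(x)\gtrsim\tau x^{-2}$ for $1\le\tau\le x$.
3. For each $\eta\in(0,1)$, $\ (1+\tau)^{-1}\lesssim q^\tau(0)\lesssim(1+\tau)^{-1+\eta}$. The lower bound comes from $\lambda\le1$, and the upper bound from $E\lambda^{-1+\eta}<\infty$.

By (9), $R(Nu)$ is the mean of $q^\tau(0)^{p_2}$ under the density proportional to
$$\omega_N(\tau)=N^{2h}\,\frac{q^\tau(0)^{p_1-h}}{1+\tau^2}\int_0^\infty\sigma^{-m-1}e^{-1/(2\sigma^2)}\prod_{j:\,u_j\ne0}q^\tau(N|u_j|/\sigma)\,d\sigma.$$
Put $\omega(\tau)=(1+\tau)^{h-2}q^\tau(0)^{p_1-h}$. Bound 1 and $m>2h$ give $\omega_N\lesssim\omega$ everywhere. Bound 2, applied for $\sigma\in[1,2]$, gives $\omega_N\gtrsim\omega$ on $[1,cN]$. By bound 3, $\omega$ is integrable exactly when $2h\le p_1$.

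If $\omega$ is integrable, the normalized mass of $[1,2]$ stays bounded below. Since $q^\tau(0)\le1$, we get $R(Nu)\asymp1$.

Otherwise, the normalized mass of every bounded interval tends to zero. Since $q^\tau(0)\to0$ as $\tau\to\infty$, we get $R(Nu)\to0$. Theorem 2 completes the proof. ∎

## 7. Uniform consistency: proof of Theorem 4

In this section $n$ is large and **all constants are independent of $n$**. The mixing density is $\pi_n(g)=\frac{\nu}{2n}(1+g/n)^{-1-\nu/2}$, and $q_i$ is defined by (8) for this density.

**Step 1: estimates for $q_i$.** The function $\phi(w)=w^{1+\nu/2}\pi_n(w-1)\mathbf 1_{\{w>1\}}$ is nondecreasing. Substituting $1+g=x^2v$ gives
$$x^{i+\nu}q_i(x)=\int_0^\infty v^{-1-(i+\nu)/2}e^{-1/(2v)}\phi(x^2v)\,dv.\tag{15}$$
So $x^{i+\nu}q_i(x)$ is nondecreasing. Also $q_i$ is nonincreasing, and $q_i(1)\ge e^{-1/2}q_i(0)$. Consequently
$$q_i(x)\lesssim\lambda^{i+\nu}q_i(x')\quad\text{whenever }\lambda\ge1\text{ and }1+x'\le\lambda(1+x).\tag{16}$$

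Apply Chebyshev's association inequality to the decreasing function $v^{-1/2}$ and the nondecreasing function $\phi(x^2v)$, under the inverse gamma weight in (15). This gives the first of the following bounds:
$$q_{i+1}(x)\lesssim q_i(x)/x,\qquad q_1(0)\lesssim n^{-1/2},\qquad q_i(0)\gtrsim n^{-i/2}.\tag{17}$$
The other two hold because $g/n$ has a fixed law with $E(g/n)^{-1/2}<\infty$.

**Step 2: marginal likelihoods.** Put $z=\hat\beta\sqrt{m/S}$, and let $\xi>0$ satisfy $m\xi^2\sim\chi_m^2$. Formula (3) becomes
$$\ell=\det(AW)^{-1/2}S^{-m/2}\,E\exp(-\xi^2z^TW^{-1}z/2).$$
The design assumptions make (4) uniform in $n$. Therefore
$$E\prod_{B\in\rho}q_{|B|}(C\xi|z_B|)\lesssim S^{m/2}L_\rho\lesssim E\prod_{B\in\rho}q_{|B|}(c\xi|z_B|).$$
Put $\bar D=p(1+\nu)$. We have $P(\xi\le2)\ge3/4$, and $E\xi^{-\bar D}$ is bounded for large $n$. So (16) gives
$$L_\rho\asymp S^{-m/2}\prod_{B\in\rho}q_{|B|}(|z_B|).\tag{18}$$

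**Step 3: nested models.** Take any two models $M_1\subsetneq M_2$, with corresponding vectors $z^{(1)}$ (padded with zeros) and $z^{(2)}$. Put $\delta=\sqrt{m(r-1)}$. By (1),
$$|z^{(2)}-\sqrt r\,z^{(1)}|\lesssim\delta,\qquad1\le\sqrt r\le1+\delta.$$
By (16), replacing $z^{(2)}$ by $z^{(1)}$ in (18) changes it by a factor of at most $C(1+\delta)^{\bar D}$ in either direction. It follows that
$$\frac{r^{m/2}}{n^{p/2}(1+\delta)^{\bar D}}\lesssim BF\lesssim r^{m/2}(1+\delta)^{\bar D}\Big(n^{-1/2}+\max_{j\in J_1}|z_j^{(1)}|^{-1}\Big),\tag{19}$$
where an empty maximum is zero.

For the lower bound in (19), compare each $\rho^+$ with $\rho$ and use (17). For the upper bound, compare each $\rho$ with $\rho^-$. Since $q_i$ decreases in $i$, no factor in (18) increases when $J_2$ is added. By (17), a block meeting $J_2$ supplies an extra factor $O(n^{-1/2})$ if it lies inside $J_2$, and $O(|z_B^{(1)}|^{-1})$ otherwise.

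**Step 4: conclusion.** Let $\gamma_0$ be the true model. In every model containing $\gamma_0$, we have $\hat\beta_j=\beta_j+O_P(\sigma)$ and $S/m=\sigma^2(1+o_P(1))$, uniformly in the parameters.

First let $M_1=\gamma_0\subsetneq M_2$. The law of $\delta$ does not depend on the parameters, and $\delta=O_P(1)$. Also $r^{m/2}\le e^{\delta^2/2}$, and $\max_{j\in\gamma_0}|z_j^{(1)}|^{-1}\to0$ uniformly in probability. By (19), $BF\to0$ uniformly in probability.

Now let $\gamma$ omit a true variable, and take $M_1=\gamma$ and $M_2=\gamma\cup\gamma_0$. By (1),
$$\delta^2\ge\lambda_0m|\hat\beta_2|^2/S_2\ge2p\log n$$
with probability tending to one uniformly. The function
$$\tfrac m2\log(1+\delta^2/m)-\bar D\log(1+\delta)$$
increases in $\delta$ once $\min(m,\delta^2)\ge2\bar D$. At $\delta^2=2p\log n$ it equals $(p-o(1))\log n$. By (19), $L_{\gamma\cup\gamma_0}/L_\gamma\to\infty$ uniformly in probability.

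The first case gives $L_{\gamma\cup\gamma_0}/L_{\gamma_0}=O_P(1)$ uniformly. Hence $L_\gamma/L_{\gamma_0}\to0$ uniformly in probability. There are finitely many models, so the theorem follows. ∎
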